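# A short proof that the dihedral Dunkl operators of Crampé and Young commute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampé and Young introduced Dunkl operators for the wreath product $\mathrm{Dih}_m\wr S_N$ and showed that they realize an extended degenerate affine Hecke algebra. The hard part is that they commute. We give a short, self-contained proof of their theorem for all values of the parameters. The operators satisfy one more linear relation than was noticed. Together with the known linear relations, it forces each commutator to commute with the coordinates, and hence to vanish. The proof never computes a product of two terms of the Dunkl operators, and it does not assume the classical case $m=1$.

## 1. The theorem

Fix integers $m\ge1$, $N\ge 2$ and numbers $\lambda,\mu,\rho\in\mathbb C$. Let $\tau=\exp(2\pi\sqrt{-1}/m)$. On functions of $q_1,\dots,q_N$, consider the substitutions

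$$P_{ij}:\ q_i\leftrightarrow q_j,\qquad Q_i:\ q_i\mapsto\tau q_i,\qquad K_i:\ q_i\mapsto q_i^{-1}.$$

Sums over $s$ run over $\mathbb Z/m\mathbb Z$. Put

$$\theta_i=q_i\frac{\partial}{\partial q_i},\qquad e_k=P_{k,k+1},\qquad S_k=\sum_sQ_k^se_kQ_k^{-s}.$$

The Crampé–Young operators are

$$
\begin{aligned}
D_i=\theta_i&+\lambda\sum_{j\ne i}\sum_s\left(\frac{q_i}{q_i-\tau^sq_j}\,Q_i^{-s}P_{ij}Q_i^s+\frac{q_i}{q_i-\tau^{-s}q_j^{-1}}\,K_iQ_i^{-s}P_{ij}Q_i^sK_i\right)\\
&+\sum_s\frac{\mu\tau^sq_i-\rho}{\tau^sq_i-\tau^{-s}q_i^{-1}}\,Q_i^{2s}K_i-\lambda\sum_{j>i}\sum_sQ_i^{-s}P_{ij}Q_i^s .
\end{aligned}\tag{1}
$$

**Theorem** ([CY, Theorem 6.1]). *The following relations hold.*

- (a) $[D_i,Q_j]=0$ *for all* $i,j$.
- (b) $D_{k+1}=e_kD_ke_k+\lambda S_k$, *and* $[D_i,e_k]=0$ *for* $i\ne k,k+1$.
- (c) $K_1D_1+D_1K_1=\mu\sum_sQ_1^{2s}$ *and* $[D_1+\lambda S_1,K_2]=0$.
- (d) $[D_i,D_j]=0$ *for all* $i,j$.

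With $D=D_1$, $a=Q_1$ and $b=K_1$, this list contains every defining relation of the algebra $H_{\lambda,\mu}(W(m,N))$ of [CY] that involves $D$. It also contains their recursion for the $D_i$.

### Previous proofs

Crampé and Young report a "somewhat laborious" direct computation, which they do not print. Their printed proof of (d) has three parts:

1. It imports the commutativity of the $BC_N$ Dunkl operators, which is the case $m=1$ of (d).
2. It decomposes those operators under the characters of $(\mathbb Z/m\mathbb Z)^2$ and averages their commutator.
3. It states that a leftover sum of commutators "vanishes on closer inspection".

Part (c) is checked in an appendix. I know of no other proof for general $m$.

For $m=1$ the commuting operators go back to Cherednik [C]. Opdam [O, Theorem 2.6] lists three proofs: direct computation, the KZ equations, and Heckman's argument by triangularity and orthogonality. The shortest proof I know is the one sketched by Emsiz, Opdam and Stokman [EOS, §3.2]. There the affine cross relations make the commutators covariant under the affine Weyl group. The commutators also kill the constant function, which generates the Laurent polynomials under that group.

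The cyclic analogue [CY, Theorem 3.1] is essentially due to Dunkl and Opdam [DO].

### What is new

The proof below removes all three parts of the argument in [CY].

- Only relations that are *linear* in the Dunkl operators are averaged. No cross terms arise, so general $m$ is no harder than $m=1$.
- We add relation (7), which is absent from [CY] and is the only relation in which $\rho$ appears. For $m=1$ it is Cherednik's affine cross relation.
- The last step only inspects which group elements occur in a commutator. It needs no invariant function space, eigenvector, gauge transformation or inner product.

Three ideas are borrowed. Writing $D_i$ as an average is from [CY]. Passing from cross relations to covariance of commutators is from [EOS, Lemma 3.4]. Showing that a commutator commutes with the coordinates is the standard strategy for rational Dunkl operators [EM, §2.5]. No result of these papers is assumed.

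Section 2 is the entire proof. Section 3 deduces the cyclic case.

## 2. Proof

Let $T$ be the group generated by the $Q_i$. Let $\Sigma$ be the group of signed permutations, generated by the $P_{ij}$ and $K_i$. Put $W=T\rtimes\Sigma$.

We compute in the usual crossed product. Its elements are formal sums $X=\sum_{w\in W}X_w\,w$, where the $X_w$ are differential operators with rational coefficients. An identity in this algebra is in particular an identity of operators.

We will use the involutions

$$L_i=q_iK_i=K_iq_i^{-1},\qquad\text{for which}\qquad L_iK_i=q_i .$$

### Step 1. $D_i$ is an average

Put $\langle X\rangle=m^{1-N}\sum_{t\in T}tXt^{-1}$. This element commutes with $T$. Each of $g=P_{ij},K_i,L_i$ normalizes $T$ up to scalars; for instance, $L_iQ_iL_i=\tau Q_i^{-1}$. Hence

$$g\langle X\rangle g=\langle gXg\rangle. \tag{2}$$

Let $f(q)=(\mu q-\rho)/(q-q^{-1})$, and define

$$A_{ij}=\frac{\lambda q_i}{q_i-q_j}P_{ij},\qquad E_{ij}=K_jA_{ij}K_j=\frac{\lambda q_iq_j}{q_iq_j-1}K_iK_jP_{ij},\qquad B_i=f(q_i)K_i .$$

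Then $E_{ij}=E_{ji}$ and $A_{ij}+A_{ji}=\lambda P_{ij}$. Set

$$Y_i=\frac{\theta_i}{m}+B_i+\sum_{j\ne i}(E_{ij}+A_{ij})-\lambda\sum_{j>i}P_{ij}, \tag{3}$$

or equivalently

$$Y_i=\frac{\theta_i}{m}+B_i+\sum_{j<i}(E_{ij}+A_{ij})+\sum_{j>i}(E_{ij}-A_{ji}). \tag{4}$$

Each term of (3) commutes with every $Q_k$ whose index it does not carry. Moreover, $A_{ij}$ and $P_{ij}$ commute with $Q_iQ_j$, and $E_{ij}$ commutes with $Q_i^{-1}Q_j$. So each term $X$ satisfies

$$\langle X\rangle=\sum_sQ_i^{-s}XQ_i^s=\sum_sQ_i^sXQ_i^{-s}.$$

Comparing with (1) gives $D_i=\langle Y_i\rangle$. This proves (a).

### Step 2. The linear relations

**Lemma.** *We have*

$$e_kD_ke_k=D_{k+1}-\lambda\langle e_k\rangle,\qquad e_kD_{k+1}e_k=D_k+\lambda\langle e_k\rangle, \tag{5}$$

$$K_1D_1K_1=-D_1+\mu\langle K_1\rangle, \tag{6}$$

$$L_ND_NL_N=-D_N+1+\rho\langle L_N\rangle. \tag{7}$$

*Each of $e_k$, $K_1$, $L_N$ commutes with all the $D_i$ that do not appear in its line.*

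*Proof.* By (2), it suffices to prove the same statements for the $Y_i$, with the averaging brackets removed and the constant $1$ replaced by $1/m$.

Permutations simply relabel (3), apart from its last sum. Since $e_k$ reverses the order of the pair $k,k+1$ and of no other pair, the claims about $e_k$ follow.

For $K_1$ and $L_N$ we conjugate term by term:

$$
\begin{aligned}
K_i\theta_iK_i&=-\theta_i, &\qquad L_i\theta_iL_i&=-\theta_i+1,\\
K_iB_iK_i&=-B_i+\mu K_i, & L_iB_iL_i&=-B_i+\rho L_i,\\
K_iE_{ij}K_i&=A_{ji}, & L_iE_{ij}L_i&=(q_i/q_j)A_{ji}=-A_{ij}.
\end{aligned}\tag{8}
$$

The middle row restates the identities $f(q)+f(q^{-1})=\mu$ and $f(q)+q^2f(q^{-1})=\rho q$.

By the last row, $K_1$ exchanges $E_{1j}$ and $A_{j1}$. In (4) it therefore negates the summand $E_{1j}-A_{j1}$ of $Y_1$ and fixes the summand $E_{j1}+A_{j1}$ of $Y_j$.

Likewise, $L_N$ exchanges $E_{Nj}$ and $-A_{Nj}$. It negates the summand $E_{Nj}+A_{Nj}$ of $Y_N$ and fixes the summand $E_{jN}-A_{Nj}$ of $Y_j$.

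Terms that do not carry the index $1$, respectively $N$, are unchanged. ∎

Since $\langle e_k\rangle=S_k$, the lemma contains (b). Since $\langle K_1\rangle=\sum_sQ_1^{2s}K_1$, equation (6) is the first relation of (c). The second is $[D_2,K_1]=0$ conjugated by $e_1$.

### Step 3. The commutators commute with the coordinates

Write $C_{ij}=[D_i,D_j]$ for $i\ne j$. Let $g$ be one of $e_k,K_1,L_N$, and let $Z$ be a linear combination of $D_1,\dots,D_N$ that commutes with $g$. By (a), $Z$ also commutes with $\langle g\rangle$. So the correction terms in (5)–(7) drop out of

$$g[D_i,Z]g=[gD_ig,Z].$$

This applies to every commutator. Up to exchanging $i$ and $j$, we can take $Z=D_j$, except when $g=e_k$ and $\{i,j\}=\{k,k+1\}$. In that case we take $Z=D_k+D_{k+1}$. We obtain

$$e_kC_{ij}e_k=C_{e_k(i)\,e_k(j)},\qquad K_1C_{ij}K_1=\varepsilon_1C_{ij},\qquad L_NC_{ij}L_N=\varepsilon_NC_{ij},$$

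where $\varepsilon_k=-1$ if $k\in\{i,j\}$ and $\varepsilon_k=1$ otherwise.

By the first identity, all permutations simply relabel the $C_{ij}$. Conjugating the other two identities by permutations therefore gives

$$K_kC_{ij}K_k=\varepsilon_kC_{ij}=L_kC_{ij}L_k\qquad\text{for every }k.$$

Hence $q_k=L_kK_k$ commutes with $C_{ij}$.

### Step 4. The commutators vanish

We first note the following.

$$\text{If }X=\sum_wX_ww\text{ commutes with every }q_k,\text{ then }X_w=0\text{ for all }w\ne1. \tag{9}$$

Indeed, $q_kX_w=X_w\,w(q_k)$. If $X_w\ne0$, the highest-order terms give $w(q_k)=q_k$ for all $k$, so $w=1$.

It remains to see that $w=1$ does not occur in $C_{ij}$. Say that $X$ has *type* $\sigma\in\Sigma$ if $X_w=0$ for all $w\notin T\sigma$. Types multiply.

By (4), each $D_i$ is a linear combination of the $\theta_k$, which have type $1$, and of the *blocks*

$$\langle A_{kl}\rangle\ \ (k>l),\qquad \langle E_{kl}\rangle\ \ (k>l),\qquad \langle B_k\rangle .$$

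The types of the blocks are the pairwise distinct involutions $P_{kl}$, $K_kK_lP_{kl}$ and $K_k$.

Expand $C_{ij}$ bilinearly. Two $\theta$'s commute, and a block commutes with itself. Every remaining product has a type different from $1$. So $w=1$ does not occur, and $C_{ij}=0$ by (9). This proves (d) and completes the proof of the theorem. ∎

## 3. The cyclic case

Let $d_i$ be obtained from (1) by deleting the terms that contain $K_i$.

**Corollary** ([CY, Theorem 3.1]). *The $d_i$ satisfy* (a), (b) *and* (d). *Thus they realize the algebra $H_\lambda(m,1,N)$ of* [CY].

*Proof.* Let $p$ be the projection that keeps the terms whose type is an unsigned permutation. Then $p(D_i)=d_i$, and applying $p$ gives (a) and (b).

The types of the deleted blocks $\langle E_{kl}\rangle$ and $\langle B_k\rangle$ invert the distinct nonempty sets of variables $\{q_k,q_l\}$ and $\{q_k\}$. So $p$ kills the product, in either order, of a deleted block with any other block or with any $\theta$. Hence $[d_i,d_j]=p([D_i,D_j])=0$. ∎

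## Appendix. The Hamiltonian

This appendix is not needed for the theorem. By (d), the operators $\sum_iD_i^k$ commute. For $1\le k\le N$ they are algebraically independent, because their leading symbols are the power sums. The explicit form of $\sum_iD_i^2$ is stated without derivation in [CY]. The same method proves it.

Let $u_1,\dots,u_N$ be the standard basis of $\mathbb R^N$. Label the blocks by vectors $\alpha$:

$$R_{u_i-u_j}=\langle A_{ij}\rangle,\quad R_{u_i+u_j}=\langle E_{ij}\rangle\quad(i>j),\qquad R_{u_i}=\langle B_i\rangle .$$

Then $D_i=\theta_i+\sum_\alpha\alpha_iR_\alpha$. With $\theta_\alpha=\sum_i\alpha_i\theta_i$, we have

$$\sum_iD_i^2=\sum_i\theta_i^2+\sum_\alpha\left(\theta_\alpha R_\alpha+R_\alpha\theta_\alpha+|\alpha|^2R_\alpha^2\right)+\Omega,\qquad \Omega=\sum_{\alpha\ne\alpha'}(\alpha,\alpha')R_\alpha R_{\alpha'} .$$

**The term $\Omega$ vanishes.** For $g=e_k,K_1,L_N$, let $\delta=u_{k+1}-u_k,\ u_1,\ u_N$ respectively. Let $\sigma$ be the reflection in $\delta^\perp$. The identity $A_{ij}+A_{ji}=\lambda P_{ij}$ and table (8) give two facts:

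- $gR_\delta g=-R_\delta+c\langle g\rangle$ for a constant $c$.
- The map $v\otimes X\mapsto\sigma v\otimes gXg$ permutes the tensors $\alpha\otimes R_\alpha$ with $\alpha\ne\delta$.

By the second fact, $g$ commutes with the part of $\Omega$ that does not involve $\delta$. The rest of $\Omega$ is $R_\delta V+VR_\delta$, where $V=\sum_{\alpha\ne\delta}(\alpha,\delta)R_\alpha$. Again by the second fact, $V$ anticommutes with $g$, and hence with $\langle g\rangle$. By the first fact, $g$ therefore commutes with $R_\delta V+VR_\delta$ too.

Each $q_k$ is a product of such elements $g$, so it commutes with $\Omega$. No term of $\Omega$ has type $1$, so $\Omega=0$ by (9).

**The remaining terms.** Let $h(z)=z/(z-1)$, $\beta=(\mu+\rho)/2$ and $\gamma=(\mu-\rho)/2$. Then $f(q)=\gamma h(q)+\beta h(-q)$, so every block has the form

$$R_\alpha=\sum_z\kappa_z\,h(z)\,r_z .$$

Here $r_z$ is the substitution $q_k\mapsto q_kz^{-2\alpha_k/|\alpha|^2}$, which inverts $z$ and negates $\theta_\alpha$. The ranges and coefficients are as follows.

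- For $\alpha=u_i\pm u_j$: $z=\tau^sq_iq_j^{\pm1}$, with $\kappa_z=\lambda$.
- For $\alpha=u_i$ and $m$ even: $z=\tau^sq_i$, with $\kappa_z=\mu$.
- For $\alpha=u_i$ and $m$ odd: $z=\tau^sq_i$ with $\kappa_z=\gamma$, and $z=-\tau^sq_i$ with $\kappa_z=\beta$.

In each case $z$ runs over an orbit of a finite group of roots of unity $\zeta$, and

$$R_\alpha^2=\sum_\zeta\sum_z\kappa_z\kappa_{\zeta z}\,h(z)h(\zeta/z)\,r_zr_{\zeta z}.$$

The element $r_zr_{\zeta z}$ does not depend on $z$. The weight $\kappa_z\kappa_{\zeta z}$ is invariant under $z\mapsto\zeta z$, because $\zeta^2$ is a power of $\tau$. For $\zeta\ne1$,

$$h(z)h(\zeta/z)=\frac{\zeta}{\zeta-1}\bigl(h(z)-h(z/\zeta)\bigr),$$

so the inner sum telescopes to zero. Only $\zeta=1$ remains.

Finally, $h(z)h(1/z)=zh'(z)=-z/(z-1)^2$, and the anticommutator of $\theta_\alpha$ with $h(z)r_z$ is $|\alpha|^2zh'(z)r_z$. Therefore

$$\sum_iD_i^2=\sum_i\theta_i^2-\sum_\alpha|\alpha|^2\sum_z\frac{z}{(z-1)^2}\,\kappa_z(\kappa_z+r_z).$$

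This is the Hamiltonian $\mathcal H^{\rm odd}$ or $\mathcal H^{\rm even}$ of [CY], according to the parity of $m$. Since $p(\Omega)=0$, keeping only $\alpha=u_i-u_j$ gives their cyclic Hamiltonian $\sum_id_i^2$.
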